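\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\E}{\mathsf E}
\newcommand{\W}{\mathsf W}
\newcommand{\Weyl}{\mathsf{Weyl}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
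\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Two-term trace asymptotics in the self-generated magnetic field: the optimal range of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Global theory}

\subsection{Statement of the problem}

Our object is the Pauli operator
\begin{equation}
H=H_{A,V}=\bigl((hD-A)\cdot\sigma\bigr)^2-V(x)
\end{equation}
in $L^2(\bR^3,\mathbb C^2)$, whose vector potential is free to minimize the total energy. We assume throughout that
\begin{equation}\label{V}
V\in C^2(\bR^3),\qquad V\le -c_0<0\ \text{ outside a compact set.}
\end{equation}
Let $H^-=H\theta(-H)$, and let $\Tr^-H=\inf_{0\le\gamma\le1}\Tr H\gamma$ be the sum of the negative eigenvalues. A real function $\psi\in C^2$, constant outside a compact set, localizes the energy in two ways:
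\begin{equation}
\E_\psi(A)=\Tr^-(\psi H\psi)+\frac{\|\partial A\|^2}{\kappa h^2},\qquad
\widetilde\E_\psi(A)=\Tr(\psi H^-\psi)+\frac{\|\partial A\|^2}{\kappa h^2}.
\end{equation}
Here $\|\partial A\|$ is the $L^2$ norm of the matrix $(\partial_aA_c)$. The infima over $A\in H^1$ are denoted by $\E^*_\psi$ and $\widetilde\E^*_\psi$. For $\psi=1$ both are the global energy $\E^*$. The functionals are continuous on $H^1$, so in the proofs $A\in C_0^\infty$.

The one-term and two-term Weyl expressions are $\W_\psi=\int\Weyl_1\psi^2\,dx$ and $\W^*_\psi=\int\Weyl_1^*\psi^2\,dx$, where
\begin{equation}
\Weyl_1=-\frac{2V_+^{5/2}}{15\pi^2h^3},\qquad
\Weyl_1^*=\Weyl_1-\frac{4V^{1/2}\Delta V+V^{-1/2}|\nabla V|^2}{48\pi^2h}\,\theta(V).
\end{equation}
The second term is integrable by (\ref{hardy}) below, and for $\psi=1$ its integral is $-(24\pi^2h)^{-1}\int V_+^{1/2}\Delta V\,dx$.

Let $\Phi_t$ be the Hamiltonian flow of $\xi^2-V(x)$, and let $d\nu=2(2\pi)^{-3}\delta(\xi^2-V)\,dx\,d\xi$ be the Liouville measure on $\Sigma=\{\xi^2=V(x)>0\}$. For $z\in\Sigma$ let $T(z)\le\infty$ be the least period. The periods are bounded from below, as for every Lipschitz vector field. The \emph{non-periodicity condition} reads
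\begin{equation}\label{NP}
\nu\{z\in\Sigma:T(z)<\infty\}=0 .
\end{equation}

Erd\H os, Fournais and Solovej showed that the leading Weyl term is correct when $\kappa h\to0$ and incorrect when $\kappa h$ is large \cite{EFS1}. They obtained the remainder $O(h^{-2+\epsilon})$ for bounded $\kappa$ \cite{EFS2}. Ivrii \cite[Theorem 4.2]{I1} reached the remainder $O(h^{-1})$ for $\kappa\le\kappa_h^*=\epsilon h^{-1/4}|\log h|^{-3/4}$. Under (\ref{NP}) he reached two terms with the remainder $o(h^{-1})$ for $\kappa=o(\kappa^*_h)$. A more detailed account is \cite{I2}. We know of no published extension of the latter range.

The aim of this paper is to find the exact range of the two-term asymptotics. Theorem~\ref{main} shows that under (\ref{NP})
\begin{equation}\label{two}
\widetilde\E^*_\psi=\W^*_\psi+o(h^{-1}),\qquad \E^*_\psi\ge\W^*_\psi-o(h^{-1})\qquad\text{whenever }\kappa=o(h^{-1}).
\end{equation}
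Theorem~\ref{counter} shows that this range cannot be enlarged: for one fixed $V$ satisfying (\ref{NP}), both formulae fail at $\kappa=\varepsilon h^{-1}$ for every $\varepsilon>0$. At this coupling the system can afford a field that makes all its trajectories periodic.

We also drop (\ref{NP}). The deviation from $\W^*_\psi$ is then controlled, with a sharp constant in the lower bound, by
\begin{equation}
\cS_\psi=\frac{\pi^2}{6}\int_\Sigma\psi^2\,T^{-2}\,d\nu,\qquad
\cL_\psi=\frac1{3\pi^2}\int|\nabla\psi|^2V_+^{3/2}\,dx .
\end{equation}

The argument of \cite{I1} rests on the regularity of a minimizer. We use no minimizer and estimate the trace for every $A\in H^1$. Several of the tools are borrowed. The sum rule of subsection~\ref{s-sharp} is a weighted form of the trace identity of Harrell and Stubbe \cite{HS}, and we integrate it in the spirit of \cite{St}. The density of states is bounded by spectral averaging (cf.\ \cite{SW}) and a Morawetz multiplier (cf.\ \cite{PV}). The curvature of the Fermi sphere enters as in \cite{FLLS}. Proposition~\ref{trunc} is a variant of Lipschitz truncation \cite{AF}, and the rescaling follows the method of \cite{IS}. The role of periodic trajectories is classical for smooth operators \cite{DG,Sa}.

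\subsection{Preliminary}

We use the following inequality of Lieb, Loss and Solovej \cite{LLS}:
\begin{equation}\label{LLS}
\Tr^-H_{A,U}\ge-Ch^{-3}\int U_+^{5/2}-C\Bigl(h^{-2}\int|\curl A|^2\Bigr)^{3/4}\Bigl(\int U_+^4\Bigr)^{1/4}.
\end{equation}

Until the end of subsection~\ref{s-loc} we work in the variable $y=x/h$. The original potential is then called $V_0$, and $V(y)=V_0(hy)$. It may depend on $h$, and it satisfies
\begin{equation}\label{model}
\|V_0\|_{C^2}\le N,\qquad V_0\text{ equals a constant }\le-1/N\text{ for }|x|\ge N .
\end{equation}
A \emph{weight} is a real function $w(y)=w_0(hy)$ with $\supp w_0\subset\{V_0\ge1/N\}$ and $\|w_0\|_{C^2}\le C$. Constants depend only on $N$ and on such bounds. We fix a small $\eta_0=\eta_0(N)$ and assume $h\le\eta_0$.

With $p=-i\nabla_y$, $P=p-A$ and $b=\curl_yA$ we have $H=P^2-\sigma\cdot b-V$ and $[P_a,P_c]=i\epsilon_{acd}b_d$. Repeated vector indices are summed, and $\{\cdot,\cdot\}$ between operators is the anticommutator. Put
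\begin{equation}
m=\|\nabla_yA\|_{L^2(dy)}=h^{-1/2}\|\partial A\|,\qquad M=m+h^{-1/2}.
\end{equation}
Thus $M^2\asymp h^{-1}(1+\|\partial A\|^2)$.

The letter $Q$ denotes a unit cube, $Q^*$ the concentric cube of side $3$, and $\|\cdot\|_Q$ the norm of $L^2(Q)$. Sums over $Q$ run over a tiling. Subtracting from $A$ its mean, cutting it off and using Poincar\'e's inequality, we obtain from (\ref{LLS})
\begin{equation}\label{cube}
\Tr^-\bigl(\zeta((\sigma\cdot P)^2-C)\zeta\bigr)\ge-C'\sup|\zeta|^2\,\bigl(1+\|\nabla A\|_{Q^*}^2\bigr)\qquad\text{if }\supp\zeta\subset2Q .
\end{equation}

\begin{proposition}\label{trunc}
For each $A$ there is $A'\in C_0^\infty$ such that $\|\nabla A'\|\le Cm$, $\sup_Q\|\nabla A'\|_Q\le C$, and
\[
|\Tr^-(\psi H_{A,V}\psi)-\Tr^-(\psi H_{A',V}\psi)|\le Cm^2\qquad\text{if }|\psi|\le1 .
\]
\end{proposition}

\begin{proof}
Call $n\in\bZ^3$ regular if $\int_{B(n,r)}|\nabla A|^2\le r^3$ for all $r\ge20$. By Vitali's lemma at most $Cm^2$ points are singular. Poincar\'e's inequality on a dyadic chain of balls shows that the mean of $A$ over $B(n,20)$ is a $C$-Lipschitz function of the regular point $n$. Extending and mollifying this function, we get a smooth $\mathcal A$ with $|\nabla\mathcal A|\le C$ and $\|A-\mathcal A\|_{L^2(B(n,20))}\le C$ for all regular $n$.

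Let $\Omega$ be the $2$-neighbourhood of the singular points. Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ on their $1$-neighbourhood, with $|\nabla\zeta|\le C$, and put $A'=\zeta\mathcal A+(1-\zeta)A$. A unit cube on which $\zeta\not\equiv1$ lies in $B(n,20)$ for a regular $n$. This gives the first two claims.

Let $\vartheta=\frac\pi2e^{-\dist(y,\Omega)}$. Then $\cos\vartheta=0$ on $\Omega$ and $|\nabla\vartheta|\le\frac\pi2\sin\vartheta$, so the IMS formula yields
\[
H_{A,V}\ge\cos\vartheta\,H_{A',V}\cos\vartheta+\sin\vartheta\,\bigl((\sigma\cdot P)^2-C\bigr)\sin\vartheta .
\]
Localize the last operator to unit cubes. By (\ref{cube}) and $\sum_Q\sup_{2Q}\vartheta^2\le Cm^2$, its $\Tr^-$ is at least $-Cm^2$. The roles of $A$ and $A'$ can be exchanged.
\end{proof}

Until the end of section~\ref{s-micro} we assume that $\sup_Q\|\nabla A\|_Q\le C$. Fix a constant $\varkappa\ge1$ and set
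\[
\beta=\varkappa\bigl(e^{-\langle y\rangle}*|\nabla A|^2\bigr)^{1/2},\qquad H_\omega=P^2-\sigma\cdot b-V+\omega\beta .
\]
Here $\omega$ is a random variable, uniform on $[-1,1]$, and $\bE$ denotes the expectation. We write $H$ for $H_\omega$. Observe that
\[
\beta\le C,\qquad|\nabla\beta|\le\beta,\qquad\|\beta\|\le Cm,\qquad\|\nabla A\|_{Q^*}\le C\inf\nolimits_Q\beta .
\]
On $Q^*$, after the mean of $A$ is gauged away, $A$ is bounded in $L^6$ and $\nabla A$ in $L^2$. Interior elliptic regularity therefore gives
\begin{equation}\label{ell}
\|u\|_{L^\infty(Q)}+\|Pu\|_{L^6(Q)}+\|P_aP_cu\|_Q\le C\bigl(\|u\|_{Q^*}+\|Hu\|_{Q^*}\bigr).
\end{equation}
Similarly $\|Pu\|\le C\|\langle H\rangle^{1/2}u\|$.

We have $H\ge-C$. Below $3\eta_0$ the spectrum consists of finitely many eigenvalues with exponentially decaying eigenfunctions. We write $\lambda_j$ for the points of the spectrum, $\lambda_{kj}=\lambda_k-\lambda_j$, and $Y_{jk}$ for matrix elements. A sum over the continuous spectrum stands for the spectral integral. Further,
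\[
\gamma_\mu=\theta(\mu-H),\qquad\Theta_s=\theta(s-|H-\mu|),\qquad t_-=\max(-t,0),
\]
and $f[t,t']$ is the divided difference of $f$.

Fix an even function $0\le\rho\in C_0^\infty(-1,1)$, positive on $[-\frac12,\frac12]$, with $\int\rho=1$. Put $\rho_\tau(t)=\tau^{-1}\rho(t/\tau)$ and $n_\tau(t)=\int_t^\infty\rho_\tau$.

Finally, $i[H,y]=2P$ and $i[H,P]=F=F'+F''$, where
\begin{equation}
F'=\nabla V,\qquad F''_a=\epsilon_{acd}\{P_c,b_d\}+\partial_a(\sigma\cdot b-\omega\beta).
\end{equation}

\subsection{Estimates. I}

\begin{proposition}\label{mor}
Let $|\mu|\le C$ and $h\le s\le C$. Put $\Gamma=s+\beta$ and $\cT=(H_0-\mu-i\Gamma)^{-1}\Gamma^{1/2}$. Then
\begin{equation}\label{aver}
\bE\,\Theta_s\le Cs\,\cT\cT^* .
\end{equation}
Moreover, if $u=\cT v$ with $\|v\|=1$, then for every ball $B$ of radius $R\ge1$
\begin{equation}\label{smoo}
\|\Gamma^{-1/2}(H_0-\mu)u\|\le2,\qquad\|u\|_{L^\infty}\le C,\qquad\int_B|Pu|^2\le CR .
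\end{equation}
\end{proposition}

\begin{proof}
The resolvent $(H_\omega-\mu-is)^{-1}$ is bounded and analytic for $\Im\omega\le0$. Hence its mean against $\pi^{-1}(1+\omega^2)^{-1}d\omega$ is $(H_0-\mu-i\Gamma)^{-1}$, whose imaginary part is $\cT\cT^*$. Since $\Theta_s\le2s\Im(H_\omega-\mu-is)^{-1}$, we get (\ref{aver}).

Let $g=(H_0-\mu)u=\Gamma^{1/2}v+i\Gamma u$. As $\langle u,g\rangle$ is real, $\|\Gamma^{1/2}u\|\le1$ and $\|\Gamma^{-1/2}g\|\le2$. The function $\Gamma$ is bounded and is comparable to a constant $\Gamma_Q$ on each $Q^*$. So (\ref{ell}) gives
\begin{equation}\label{absorb}
\sum\nolimits_Q\Gamma_Q\bigl(\|u\|^2_{L^\infty(Q)}+\|Pu\|_Q^2\bigr)\le C .
\end{equation}
Let $y_0$ be the centre of $B$, $\Psi=(R^2+|y-y_0|^2)^{1/2}$ and $\mathcal G=\frac12\{\partial_a\Psi,P_a\}$. Then
\[
i[H_0,\mathcal G]=2P_a(\partial_a\partial_c\Psi)P_c-\tfrac12\Delta^2\Psi+\tfrac12\{\partial_a\Psi,F_a\}\big|_{\omega=0}.
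\]
On $u$ the form of the left-hand side is at most $2|\langle g,\mathcal Gu\rangle|\le C$. After an integration by parts, the form of the last term is bounded by
\[
C\int|b||u|(|u|+|Pu|)+Ch\|u\|^2\le C ,
\]
because of (\ref{absorb}), $\|b\|_Q\le C\Gamma_Q$ and $h\le\Gamma$. Now $\nabla^2\Psi\ge R^2\Psi^{-3}$ and $-\Delta^2\Psi=15R^4\Psi^{-7}$. This gives $\int_B|Pu|^2\le CR$ and $\int_B|u|^2\le CR^3$. The $L^\infty$ bound follows from (\ref{ell}).
\end{proof}

By a \emph{force of size $\Lambda$} we mean a sum of boundedly many operators of the following kinds, each possibly multiplied by $\omega$:
\begin{itemize}
\item $U$, $UP_a$ and $P_aU$, where the matrix function $U$ has $\|U\|\le\Lambda$;
\item $P_aUP_c$, where $\sum_Q\sup_Q|U|^2\le\Lambda^2$.
\end{itemize}
For instance, $\partial_a\varphi=i[P_a,\varphi]$ has size $\|\varphi\|$. Up to constants, $F''$, $F'$ and $[H,F']$ have sizes $m$, $h^{-1/2}$ and $h^{1/2}$. If $w$ is a weight and $X=\frac12\{w,P\}$, then $[H,X]$ has size $CM$.

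\begin{corollary}
Let $Y$ be a force of size $\Lambda$, let $|\mu|\le C$ and $h\le s,\tau\le C$. Then
\begin{gather}
\bE\tr\Theta_s(y,y)\le Cs,\qquad\bE\|\langle H\rangle^{-1/2}Y\Theta_s\|_\HS^2\le Cs\Lambda^2,\label{dos}\\
\bE\sum_{j,k}\varpi_{jk}|Y_{kj}|^2\le C\tau^{-1}\Lambda^2,\qquad\text{where }\ \varpi_{jk}=\frac{\theta(\tau-\lambda_j)}{(\tau+|\lambda_j|)^2\langle\lambda_k\rangle}.\label{dy}
\end{gather}
\end{corollary}

\begin{proof}
The first bound holds because $\cT:L^2\to L^\infty$ is bounded. H\"older's and Sobolev's inequalities on each $Q$, together with (\ref{ell}), give
\[
\|\langle H\rangle^{-1/2}Yu\|^2\le C\sum\nolimits_Q\Lambda_Q^2\bigl(\|u\|_{Q^*}^2+\|Hu\|_{Q^*}^2\bigr),\qquad\sum\nolimits_Q\Lambda_Q^2\le C\Lambda^2 .
\]
Summing over an orthonormal basis of the range of $\Theta_s$, we get the second bound. A dyadic summation in $|\lambda_j|$ gives (\ref{dy}).
\end{proof}

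\subsection{Estimates. II}

With (\ref{dos}) alone, each dyadic energy scale would contribute $M^2$ to the remainder, and a logarithm would be lost. We now gain a power of the scale when the force is a derivative.

Let $h\le s\le\eta_0$ and $L=\lfloor s^{-1/5}\rfloor$. Tile $\bR^3$ by cubes $\cQ_\alpha$ of side $L$. Call $\cQ_\alpha$ \emph{good} if $\beta\le L^{-3}$ on $3\cQ_\alpha$. Since $|\nabla\beta|\le\beta$, there are at most $CL^6m^2$ bad cubes, and they contain at most $CL^9m^2$ unit cubes.

\begin{proposition}\label{gain}
If $\varphi\in L^2$ vanishes on the bad cubes, then
\[
\bE\|\Theta_{1/L}(\partial_a\varphi)\Theta_{2s}\|_\HS^2\le CsL^{-1/2}\|\varphi\|^2 .
\]
\end{proposition}

\begin{proof}
For a good cube let $\varphi_\alpha$ be the restriction of $\varphi$ to it, $A_\alpha$ the mean of $A$ over its central unit cube, and $v_\alpha$ the value of $V+\mu$ at its centre. Put $\mathfrak h_\alpha=(p-A_\alpha)^2-v_\alpha$. Take $\psi_\alpha\in C_0^\infty(2\cQ_\alpha)$ equal to $1$ near $\cQ_\alpha$, with $|\nabla^k\psi_\alpha|\le CL^{-k}$ for $k\le2$.

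On each unit cube in $2\cQ_\alpha$, the quantities $\|A-A_\alpha\|_{L^6}$, $\|\nabla A\|_{L^2}$, $\beta$ and $|V+\mu-v_\alpha|$ are all $O(L^{-2})$. By (\ref{ell}) we have for all $\omega$, with the norms on the right taken over $3\cQ_\alpha$,
\begin{equation}\label{frozen}
\|\mathfrak h_\alpha\psi_\alpha u\|\le C\bigl(\|(H_\omega-\mu)u\|+L^{-1}\|Pu\|+L^{-2}\|u\|\bigr).
\end{equation}
In particular,
\begin{equation}\label{right}
\sum\nolimits_\alpha\|(1+L^2\mathfrak h_\alpha^2)^{1/2}\psi_\alpha\Theta_{1/L}u\|^2\le C\|u\|^2 .
\end{equation}

Next let $u=\cT v$, $\|v\|=1$, with $\cT$ corresponding to $2s$. Since $\Gamma\le CL^{-3}$ on $3\cQ_\alpha$, (\ref{smoo}) and (\ref{frozen}) give
\[
\|\psi_\alpha u\|^2\le CL^3,\qquad\|(p-A_\alpha)\psi_\alpha u\|^2\le CL,\qquad\|\mathfrak h_\alpha\psi_\alpha u\|^2\le CL^{-1}.
\]
Hence also $v_\alpha\|\psi_\alpha u\|^2\le CL$. With $\varrho^2=\max(v_\alpha,0)+L^{-2}$ this means
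\begin{equation}\label{left}
\|(\varrho^2+L^2\mathfrak h_\alpha^2)^{1/2}\psi_\alpha\cT\|^2\le CL .
\end{equation}
We have $\partial_a\varphi=\sum_\alpha\psi_\alpha(\partial_a\varphi_\alpha)\psi_\alpha$. By (\ref{right}), (\ref{aver}) and (\ref{left}), the quantity to be estimated is at most
\[
CsL\sum\nolimits_\alpha\bigl\|(1+L^2\mathfrak h_\alpha^2)^{-1/2}(\partial_a\varphi_\alpha)(\varrho^2+L^2\mathfrak h_\alpha^2)^{-1/2}\bigr\|_\HS^2 .
\]
We compute these norms in Fourier space, after a shift by $A_\alpha$. For a momentum transfer $k$, use the coordinates $t_1=p^2-v_\alpha$ and $t_2=(p+k)^2-v_\alpha$. Then $dp=\frac{\pi}{2|k|}dt_1dt_2$, and on the domain of integration $|k|\le2\varrho+|t_1|^{1/2}+|t_2|^{1/2}$. So each squared norm is at most
\[
C\|\varphi_\alpha\|^2\iint\frac{\varrho+|t_1|^{1/2}+|t_2|^{1/2}}{(\varrho^2+L^2t_1^2)(1+L^2t_2^2)}\,dt_1dt_2\le CL^{-3/2}\|\varphi_\alpha\|^2 ,
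\]
where we used $L^{-1}\le\varrho\le C$.
\end{proof}

\begin{proposition}\label{curr}
Let $\varphi\in L^2$ be matrix-valued and $U=\partial_a\varphi$. Let $Z=\partial_cU$ or $Z=\{P_c,U\}$. Then for $|\mu|\le\eta_0$ and $h\le\tau\le\eta_0$
\[
\bE\,|\Tr n_\tau(H-\mu)Z|\le CM\|\varphi\| .
\]
\end{proposition}

\begin{proof}
We count the eigenvalues from $\mu$. Let $g$ be smooth and vanish on $[\eta_0,\infty)$. Then
\begin{equation}\label{kern}
\Tr g(H-\mu)Z=\sum_{j,k}\cK(\lambda_j,\lambda_k)(P_c)_{jk}U_{kj}.
\end{equation}
In the first case $\cK=i(g(\lambda_j)-g(\lambda_k))$. In the second case we may take
\[
\cK=g(\lambda_j)+g(\lambda_k)-2G[\lambda_j,\lambda_k],\qquad G(t)=-\int_t^\infty g .
\]
Indeed, the term with $G$ sums to $-i\Tr U[G(H-\mu),y_c]=0$. Formula (\ref{kern}) is first checked for $\varphi\in C_0^\infty$, and it extends by continuity. Recall that $|\lambda_{kj}P_{jk}|=|F_{jk}|$ and that $F$ has size $CM$.

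Write $n_\tau=n_{s_0}+\sum_sg_s$. Here $g_s=n_s-n_{2s}$, $s=\tau,2\tau,\dots,s_0/2$, and $s_0\in(\eta_0/2,\eta_0]$. For $g=n_{s_0}$ we have $|\cK|\le C\min(1,|\lambda_{kj}|)$, and (\ref{dos}) gives the required bound.

Now let $g=g_s$. This function is odd, so both $g$ and $G$ are supported in $[-2s,2s]$. Thus $|\cK|\le C|\lambda_{kj}|/(s+|\lambda_{kj}|)$, and $\cK=0$ unless one of the eigenvalues, say $\lambda_j$, lies in $[-2s,2s]$. Split $\varphi$ into its parts on the good and on the bad cubes.

For the good part we use (\ref{kern}) and the Cauchy--Schwarz inequality. By (\ref{dos}) and proposition~\ref{gain}, the terms with $|\lambda_k|\le1/L$ contribute at most
\[
Cs^{-1}\cdot s^{1/2}M\cdot s^{1/2}L^{-1/4}\|\varphi\|.
\]
In the other terms $|\lambda_{kj}|^{-1}\le CL\langle\lambda_k\rangle^{-1}$, so they contribute at most $CLsM\|\varphi\|$.

For the bad part we integrate by parts. If $u$ is an eigenfunction with a bounded eigenvalue, then by (\ref{ell})
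\[
|\langle u,Zu\rangle|\le C\int|\varphi|\bigl(|Pu|^2+|u|\,|P\otimes Pu|\bigr)\le C\sum\nolimits_Q\|\varphi\|_Q\|u\|_{Q^*}^2 .
\]
By (\ref{dos}) this part contributes at most $Cs\sum_{Q\text{ bad}}\|\varphi\|_Q\le CsL^{9/2}m\|\varphi\|$.

In total the scale $s$ contributes $Cs^{1/20}M\|\varphi\|$, and this is summable.
\end{proof}

\section{Sum rules and microlocal analysis}\label{s-micro}

\subsection{Sharp estimates}\label{s-sharp}

For symmetric $Y$ and $Z$ (scalar or vector), with sums over $\lambda_j<\mu\le\lambda_k$, put
\[
\chi_\mu(Y,Z)=\sum\frac{\Re(Y_{jk}Z_{kj})}{\lambda_{kj}},\qquad S_\mu(Y)=\sum\lambda_{kj}|Y_{jk}|^2 .
\]
The form $\chi_\mu$ is non-negative. Moreover $S_\mu(P)=\chi_\mu(F,F)$, and $\chi_\mu(F,Z)=-\frac12\Tr\gamma_\mu\,i[P_a,Z_a]$. We write $\langle\,\cdot\,\rangle_\tau=\int\rho_\tau(\mu)\,\bE(\,\cdot\,)\,d\mu$.

\begin{proposition}\label{fsum}
Let $\cB(\mu)=\bE S_\mu(P)+M^2$. The mean of $\cB$ over any interval in $[-\eta_0,\eta_0]$ of length at least $h$ is at most $CM^2$. Further, for $h\le\tau\le\eta_0$,
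\begin{equation}\label{small}
\langle\chi_\mu(F'',F'')\rangle_\tau\le CmM .
\end{equation}
\end{proposition}

\begin{proof}
Computing the commutators, we find $\chi_\mu(F,F')=-\frac12\Tr\gamma_\mu\Delta V$ and
\[
\chi_\mu(F,F'')=\Tr\gamma_\mu\Bigl(2|b|^2+\tfrac12\{P_c,(\curl b)_c\}-\tfrac12\Delta(\sigma\cdot b-\omega\beta)\Bigr).
\]
The first expression has expectation $O(h^{-1})$. Average the second over $\omega$, and over $\mu$ against $\rho_\tau(\mu-\mu_0)$. This replaces $\gamma_\mu$ by $n_\tau(H-\mu_0)$, so the average is $O(mM)$ by (\ref{dos}) and proposition~\ref{curr}. The first claim follows.

For (\ref{small}) it remains to estimate $\langle\chi_\mu(F',F'')\rangle_\tau$. Only pairs with $\lambda_j<\tau$, $\lambda_k>-\tau$ and $\lambda_j<\lambda_k$ occur, and for them
\begin{equation}\label{pairs}
(\tau+\lambda_{kj})^{-2}\le C\varpi_{jk}.
\end{equation}
The averaged factor $1/\lambda_{kj}$ is at most $C(\tau+\lambda_{kj})^{-1}$. Also
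\[
(\tau+\lambda_{kj})|F'_{jk}|=\tau|F'_{jk}|+|[H,F']_{jk}| .
\]
By (\ref{dy}) we get the bound $C(h^{-1/2}+\tau^{-1}h^{1/2})m\le CmM$.
\end{proof}

Smooth functions of $H$ are handled by perturbation theory.

\begin{proposition}\label{smooth}
Let the functions $f_y(t)$ be smooth in $t$, with locally uniform bounds for all $t$-derivatives. Let them vanish for $t\ge2\eta_0$ and for $|y|\ge N/h$. Then
\begin{multline*}
\int\bE\tr f_y(H)(y,y)\,dy\\
=\frac2{(2\pi)^3}\iint\Bigl(f_y+\frac{\Delta V}6f_y''-\frac{|\nabla V|^2}{12}f_y'''\Bigr)(p^2-V(y))\,dp\,dy+O(mM)+\mathcal R .
\end{multline*}
Here $|\mathcal R|\le Ch^{-1}$, and $\mathcal R=o(h^{-1})$ if $V_0$ converges in $C^2$ as $h\to0$.
\end{proposition}

\begin{proof}
Fix $y$, gauge away the constant $A(y)$, and put $\tilde A(z)=A(y+z)-A(y)$. Then $H=p^2-V(y)+\cW$ with
\[
\cW=-2\tilde A\cdot p+i\dv\tilde A+\tilde A^2-\sigma\cdot b+\omega\beta-\bigl(V(y+z)-V(y)\bigr).
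\]
Let $G$ and $G_0$ be the resolvents of $H$ and of $p^2-V(y)$ at a bounded non-real $\zeta$. The kernel of $G_0$ is $g(z)=e^{-k|z|}/4\pi|z|$, where $k^2=-V(y)-\zeta$ and $\Re k\ge|\Im\zeta|/C$. Since $\tilde A(0)=0$, we have $\cW g\in L^2$, and
\[
(G-G_0)(y,y)=-\langle\bar g,\cW g\rangle+\langle\cW\bar g,G\,\cW g\rangle .
\]
By the Helffer--Sj\"ostrand formula it suffices to evaluate this with errors that are polynomial in $|\Im\zeta|^{-1}$. We suppress such factors. Errors are integrated over $|y|\le N/h$ with the help of
\begin{equation}\label{diff}
\int|A(y+z)-A(y)|^2dy\le|z|^2m^2,\qquad\int|A(y+z)-A(y)|^4dy\le C\langle z\rangle^4m^2 .
\end{equation}
The second inequality follows from Sobolev's inequality on unit cubes and $\|\nabla A\|_Q\le C$.

In the first term, the part linear in $\tilde A$ is a multiple of $\int\dv(\tilde Ag^2)\,dz=0$. The matrix $\sigma\cdot b$ is traceless, $\bE\omega=0$, and $\tilde A^2$ contributes $O(m^2)$. By Taylor's formula the potential gives $\Delta V/96\pi k^3$, up to an error of type $\mathcal R$.

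In the second term write $\cW=-z\cdot\nabla V(y)+\cW_1$. By (\ref{diff}), $\int\|\cW_1g\|^2dy\le C(m^2+h)$. So dropping $\cW_1$ costs $O(mM+1)$. The function $G_0(zg)$ is a multiple of $ze^{-k|z|}/k$. Therefore replacing $G$ by $G_0$ costs $Ch^2\int\|\cW G_0(zg)\|\,dy\le Ch^{1/2}M$. What remains is
\[
\tfrac12(2\pi)^{-3}|\nabla V|^2\int(p^2+k^2)^{-4}dp .
\]
The two values found are the correction terms of the statement for $f(t)=(t-\zeta)^{-1}$, per spin component.
\end{proof}

For a weight $w$ and $|\mu|\le\eta_0$ we put $V_\mu=V+\mu$ and
\[
R_k(w,\mu)=\Tr w(H-\mu)_-^k,\qquad e_k(w,\mu)=\bE R_k(w,\mu)-\frac2{(2\pi)^3}\iint w\,(p^2-V_\mu)_-^k\,dp\,dy .
\]
With $X=\frac12\{w,P\}$ we also put
\[
r(w,\mu)=\sum_{\lambda_j<\mu\le\lambda_k}\frac{(\mu-\lambda_j)(\lambda_k-\mu)}{\lambda_{kj}}\Re(P_{jk}\cdot X_{kj}).
\]

\begin{proposition}[Sum rule]\label{rule}
We have $\bE|r(w,\mu)|\le C\cB(\mu)$ and
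\begin{equation}\label{sum}
e_1(wV_\mu,\mu)=\tfrac74e_2(w,\mu)+\bE\,r(w,\mu)-\tfrac14\bE R_1(\Delta w,\mu)+O(m^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $f(t)=(t-\mu)_-^2$. From $i[X_a,y_a]=3w$ and $i[H,y]=2P$ we get
\[
3\Tr wf(H)+2\sum_{j,k}f[\lambda_j,\lambda_k]\,P_{jk}\cdot X_{kj}=0 .
\]
The difference $f[\lambda_j,\lambda_k]-\frac12(f'(\lambda_j)+f'(\lambda_k))$ vanishes unless $\mu$ separates the two eigenvalues. In that case it is the coefficient in $r$. Furthermore,
\[
\tfrac12\{P_a,X_a\}=\tfrac12\{P^2,w\}+\tfrac14\Delta w,\qquad P^2=(H-\mu)+V_\mu+\sigma\cdot b-\omega\beta .
\]
Therefore
\[
R_1(wV_\mu)=\tfrac74R_2(w)+r(w)-\tfrac14R_1(\Delta w)-R_1\bigl(w(\sigma\cdot b-\omega\beta)\bigr).
\]
The Weyl expressions of $R_1(wV_\mu)$ and $\frac74R_2(w)$ coincide. It remains to bound the last term.

Let now $f(t)=(t-\mu)_-$. Then $|f[t,t']|\le1$, and $f[t,t']=0$ when $t,t'\ge\mu$. We have
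\[
2i\Tr wb_3\sigma_3f(H)=\Tr wb_3\sigma_1[\sigma_2,f(H)],\qquad[\sigma_2,H]=-[\sigma_2,\sigma\cdot b].
\]
So this trace is bounded by $C\|\,|b|\gamma_\mu\|_\HS^2$, whose expectation is $O(m^2)$. The other components of $b$ are treated in the same way. Next,
\[
2\bE\,\omega\Tr w\beta f(H_\omega)=\bE\,\omega\Tr w\beta\bigl(f(H_\omega)-f(H_{-\omega})\bigr).
\]
Taking matrix elements between the spectral bases of $H_\omega$ and $H_{-\omega}$, we bound this by $C\bE\|\beta\gamma_\mu\|^2_\HS\le Cm^2$. This proves (\ref{sum}).

To bound $r$, let $\gamma=\gamma_\mu$, $\gamma_t^+=\theta(H-\mu-t)$ and $\gamma_t^-=\theta(\mu-t-H)$. Put
\[
S'_\mu(Y)=\sum_{\lambda_j<\mu\le\lambda_k}\min(\mu-\lambda_j,\lambda_k-\mu)|Y_{kj}|^2=\int_0^\infty\|\gamma^+_tY\gamma_t^-\|^2_\HS\,dt .
\]
Then $|r|\le S_\mu(P)^{1/2}S'_\mu(X)^{1/2}$. Since $X=w(1-\gamma)P+w\gamma P-\frac i2\nabla w$ and $\|P\gamma\|\le C$,
\begin{equation}\label{SX}
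S'_\mu(X)\le C\bigl(S_\mu(P)+S_\mu(w)+\|(\nabla w)\gamma\|_\HS^2\bigr).
\end{equation}
Finally $S_\mu(w)=\Tr\gamma|\nabla w|^2$, which has expectation $O(h^{-1})$. Thus $\bE S'_\mu(X)\le C\cB(\mu)$.
\end{proof}

For a weight $\phi$ we define the expected second coefficient
\[
c_2(\phi)=\frac1{48\pi^2}\int\phi_0\bigl(4V_0^{1/2}\Delta V_0+V_0^{-1/2}|\nabla V_0|^2\bigr)dx .
\]

\begin{proposition}\label{sharp}
Let $\phi$ be a weight.
\begin{enumerate}
\item[(i)] $|e_1(\phi,0)|+|\langle e_1(\phi,\mu)\rangle_\tau|\le CM^2$ for $h\le\tau\le\eta_0$.
\item[(ii)] Let $h\to0$ and $hm^2\to0$, let $\phi_0$ be fixed, and let $V_0$ converge in $C^2$. Then for $K\ge1$
\[
\limsup|h\langle e_1(\phi,\mu)\rangle_{Kh}-c_2(\phi)|\le C/K .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\bE R_1(\Delta w,\mu)=O(h^{-1})$, and the same is true of its $\mu$-derivative. By proposition~\ref{rule},
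\[
\frac d{d\mu}e_2(wV_\mu^{-7/2},\mu)=2e_1(wV_\mu^{-7/2},\mu)-\tfrac72e_2(wV_\mu^{-9/2},\mu)=O(\cB(\mu)).
\]
By proposition~\ref{fsum}, the oscillation of $e_2(wV_\mu^{-7/2},\mu)$ on $[-\eta_0,\eta_0]$ is thus $O(M^2)$. Its mean against $\rho_{\eta_0}$ is $O(M^2)$ by proposition~\ref{smooth}. Hence $|e_2(w,\mu)|\le CM^2$ for all weights.

Now (\ref{sum}) gives $|e_1(w,\mu)|\le C\cB(\mu)$, which bounds the averages. The function $\rho_h*t_--t_-$ is $O(h)$ and is supported in $[-h,h]$. So (\ref{dos}) gives $e_1(\phi,0)=\langle e_1(\phi,\mu)\rangle_h+O(h^{-1})$.

(ii) Let $w=\phi/V$. Apply (\ref{sum}) with the weight $\phi/V_\mu$. As $r$ is linear in the weight,
\[
e_1(\phi,\mu)=\bE\,r(w,\mu)+l(\mu)+O\bigl(m^2+|\mu|\cB(\mu)\bigr),
\]
where $l=\frac74e_2(\phi/V_\mu,\mu)-\frac14\bE R_1(\Delta(\phi/V_\mu),\mu)$. By the proof of (i), $|l'(\mu)|\le C\cB(\mu)$. We claim that for $h\le\tau\le\eta_0$
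\begin{equation}\label{rlim}
\langle r(w,\mu)\rangle_\tau=-\tfrac1{12}\bE\Tr n_\tau(H)w\Delta V+O\bigl(h\tau^{-1}M^2+m^{1/2}M^{3/2}\bigr).
\end{equation}

To see this, insert $P_{jk}=i(F'+F'')_{jk}/\lambda_{kj}$ into $r$. The part with $F''$ is bounded by $\chi_\mu(F'',F'')^{1/2}S'_\mu(X)^{1/2}$, and (\ref{small}) and (\ref{SX}) apply. The part with $F'$ is
\[
\sum_{\lambda_j<\mu\le\lambda_k}t(1-t)\Re(iF'_{jk}\cdot X_{kj}),\qquad t=(\mu-\lambda_j)/\lambda_{kj}.
\]
If $t(1-t)$ is replaced by its mean $\frac16$, this becomes $\frac1{12}\Tr\gamma_\mu\,i[F'_a,X_a]=-\frac1{12}\Tr\gamma_\mu w\Delta V$. After averaging over $\mu$, the error made in the coefficient is
\[
\lambda_{kj}\int_0^1\bigl(t(1-t)-\tfrac16\bigr)\rho_\tau(\lambda_j+t\lambda_{kj})\,dt=O\bigl(\min(1,\lambda_{kj}^2/\tau^2)\bigr).
\]
By (\ref{pairs}) this is $O(\lambda_{kj}^2\varpi_{jk})$. We apply (\ref{dy}) to $[H,F']$ and $[H,X]$. The total error is then $O(\tau^{-1}h^{1/2}M)$, and (\ref{rlim}) follows.

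For $\tau\le\eta\le\eta_0$, (\ref{dos}) gives $\bE|\Tr(n_\tau-n_\eta)(H)w\Delta V|\le C\eta h^{-1}$. Collecting the estimates, we obtain
\[
|\langle e_1(\phi,\mu)\rangle_\tau-\langle e_1(\phi,\mu)\rangle_\eta|\le C(\eta+h/\tau)M^2+Cm^{1/2}M^{3/2}.
\]
For fixed $\eta$, the limit of $h\langle e_1(\phi,\mu)\rangle_\eta$ is given by proposition~\ref{smooth} with $f_y''=\phi\rho_\eta$. Since $2(2\pi)^{-3}\int\delta(p^2-v)\,dp=v^{1/2}/2\pi^2$, this limit tends to $c_2(\phi)$ as $\eta\to0$.
\end{proof}

\subsection{Classical dynamics and sharper estimates}

It remains to pass from the energy scale $Kh$ to a sharp Fermi level.

\begin{proposition}\label{dyn}
Under the assumptions of proposition~\ref{sharp}(ii) let $\phi\ge0$. Put $\cS=\frac{\pi^2}6\int\phi_0T^{-2}d\nu$, computed for the limiting potential. Then all limit points of $h\,e_1(\phi,0)-c_2(\phi)$ lie in $[-2\cS,\cS]$.
\end{proposition}

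\begin{proof}
We pass to subsequences freely and denote the limit of $V_0$ by $V_0$ as well. The projectors $\Theta_s$ are centred at $\mu=0$.

\emph{Step 1. Calculus.} Let $\Op(q)$ be the Weyl quantization of $q(hy,p)$. The symbols $q(x,\xi)$ are compactly supported, continuous in $x$ and smooth in $\xi$. For $1\le K\le h^{-1}$ put
\[
|Y|_K^2=h^2\bE\|Y\Theta_{Kh}\|^2_\HS,\qquad\|Y\|_*^2=\iint\langle y-y'\rangle^4|Y(y,y')|^2dy\,dy'.
\]
The Cauchy--Schwarz inequality over unit cubes, (\ref{ell}) and (\ref{dos}) give
\[
|Y|_K+|YP_a|_K\le CK^{1/2}h^{3/2}\|Y\|_* .
\]
For $O=\Op(q)$ we have $\|O\|_*\le Ch^{-3/2}$. By (\ref{diff}) and $\|A\|_{L^6}\le Cm$,
\begin{gather*}
\|[A,O]\|_*+\|[A,[A,O]]\|_*\le Cm,\qquad\|AO\|_*+\|OA\|_*\le Ch^{-1}m,\\
\|\varphi O\|_*+\|O\varphi\|_*\le C\|\varphi\|\quad\text{for }\varphi\in L^2 .
\end{gather*}
For smooth $q$ we also have
\[
[P^2,O]=2[P_a,O]P_a+[P_a,[P_a,O]],\qquad[P_a,O]=-ih\Op(\partial_{x_a}q)-[A_a,O].
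\]
Use these identities, Taylor's formula for $V(y)-V(y')$, and $h^{1/2}m\to0$. With $\dot q$ denoting the derivative along $\Phi_t$, we find that uniformly in $K$
\begin{equation}\label{calc}
|OH-\Op(q(\xi^2-V_0))|_K+|ih^{-1}[H,O]-\Op(\dot q)|_K=o(K^{1/2}).
\end{equation}

\emph{Step 2. The limit measure.} By (\ref{dos}) and the symbolic calculus, the functionals below are bounded and asymptotically positive. Hence along a subsequence there is a measure $\fm\ge0$ on $\bR\times\bR^6$ such that
\begin{equation}\label{meas}
h^2\bE\Tr g(H/h)\Op(q)\to\int g(E)q(z)\,d\fm\qquad(g\in C_0(\bR),\ q\in C_0^\infty).
\end{equation}
Since $|OH|_K=O(h)$, (\ref{calc}) shows that $\fm$ is carried by $\{\xi^2=V_0\}$. By (\ref{dos}), the mass of $\{|E-E_0|\le1\}$ is bounded uniformly in $E_0$, and (\ref{meas}) extends to Schwartz functions $g$. It also extends to $q=\phi_0(x)$, because $|p\,\phi|_K=O(1)$, so that no mass escapes to $\xi=\infty$. Finally, (\ref{meas}) and approximation in $\|\cdot\|_*$ give
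\begin{equation}\label{sup}
\limsup|\Op(q)|_K^2\le CK\sup|q|^2
\end{equation}
for all the symbols of Step 1.

\emph{Step 3. Propagation.} Let $U_t=e^{itH/h}$ and let $q\in C_0^\infty$ be real. Transport $q$ by the flow of the $\epsilon$-mollification of $V_0$, and call the result $q^\epsilon_t$. Its first derivatives are bounded uniformly in $\epsilon$, so $\partial_tq^\epsilon_t-\dot q^\epsilon_t=O(\epsilon)$. The seminorm $|\cdot|_K$ does not change under multiplication by $U_t$ on either side. Duhamel's formula, (\ref{calc}) and (\ref{sup}) now give
\[
\limsup|U_tOU_{-t}-\Op(q_t^\epsilon)|_K\le C_{K,t}\,\epsilon .
\]
Let $J$ be a compact interval such that $\Phi_t(\supp q)\cap\supp q=\emptyset$ for $t\in J$. Let $g$ be a Schwartz function whose Fourier transform is supported in $J$. For $t\in J$ and small $\epsilon$, the symbols $q$ and $q_t^\epsilon$ have disjoint supports. Consequently
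\[
h^2\bE\Tr\Theta_{Kh}\,O\,g(H/h)\,O\to0 .
\]
Removing $\Theta_{Kh}$ changes this expression by at most
\[
h^2\bE\sum_{|\lambda_j|>Kh}\sum_k|O_{jk}|^2|g(\lambda_k/h)|\le CK^{-2}.
\]
For the last bound, split the sum at $|\lambda_k|=Kh/2$ and use $|O|_{K'}+|h^{-1}[H,O]|_{K'}\le C\sqrt{K'}$ with dyadic $K'$. Letting $K\to\infty$, we get $\int gq^2\,d\fm=0$.

Disintegrate $\fm$ over $\Sigma$ into measures $\fm_z(dE)$ with $\int\langle E\rangle^{-2}d\fm_z=1$. We apply the last identity to a countable family of triples $(q,J,g)$. It follows that for almost every $z$ the Fourier transform of $\fm_z$ is supported in $T(z)\bZ$, or in $\{0\}$ if $T(z)=\infty$. The growth bound excludes derivatives of $\delta$-functions. So $\fm_z$ is periodic with period $2\pi/T(z)$, or is a multiple of $dE$. Normalizing $\fm_z$ to have mean density $1$, we can write over $\Sigma$
\begin{equation}\label{dis}
\fm=\fm_z(dE)\,\nu'(dz),\qquad\int g\,d\fm_z=\int_{\bR/2\pi\bZ}\sum_{n\in\bZ}\hat g(nT(z))e^{in\vartheta}\,\mathfrak p_z(d\vartheta).
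\end{equation}
Here $\mathfrak p_z$ is a probability measure and $\hat g(t)=\int ge^{-itE}dE$. When $T(z)=\infty$, only $n=0$ occurs. In particular $\int\rho_Kq\,d\fm\to\int q\,d\nu'$ as $K\to\infty$, for $q$ supported in $\{V_0>0\}$.

\emph{Step 4. Isotropy.} With $\tau=Kh$ we have
\[
\Tr n_\tau(H)\Op(\partial_{\xi_a}q)=\Tr n_\tau(H)\,i[O,y_a]=-2\sum_{j,k}n_\tau[\lambda_j,\lambda_k](P_a)_{jk}O_{kj}.
\]
Further, $|n_\tau[\lambda_j,\lambda_k]+\rho_\tau(\lambda_j)|\le C|\lambda_{kj}|(\varpi_{jk}+\varpi_{kj})$. By Step 1, (\ref{dy}) holds for $O$ with $\Lambda=Ch^{-3/2}$. Thus the expectation of the right-hand side is
\[
2\bE\Tr\rho_\tau(H)P_aO+O(K^{-1}h^{-3})=h^{-3}\Bigl(2\int\rho_K\xi_aq\,d\fm+O(K^{-1})+o(1)\Bigr).
\]
Apply this with $q=\partial_{\xi_c}q_1$, and subtract the same identity with $a$ and $c$ exchanged. The left-hand sides cancel, and we get $\int(\xi_a\partial_{\xi_c}-\xi_c\partial_{\xi_a})q_1\,d\nu'=0$. So $\nu'$ is invariant under rotations of $\xi$.

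\emph{Step 5. Conclusion.} Let $g_K=\rho_K*t_--t_-$. Then $\hat g_K(t)=t^{-2}(1-\hat\rho(Kt))$ and $\int g_K\asymp K^2$. By (\ref{meas}) and (\ref{dis}),
\begin{equation}\label{taub}
h\langle e_1(\phi,\mu)\rangle_{Kh}-h\,e_1(\phi,0)\to\Bigl(\int g_K\Bigr)\int\phi_0\,d(\nu'-\nu)+\int\phi_0\,s_K\,d\nu',
\end{equation}
where
\[
s_K(z)=T(z)^{-2}\int\sum_{n\ne0}n^{-2}\bigl(1-\hat\rho(KnT(z))\bigr)e^{in\vartheta}\,\mathfrak p_z(d\vartheta).
\]
The functions $s_K$ are uniformly bounded. By proposition~\ref{sharp}(i), the left-hand side of (\ref{taub}) is bounded uniformly in $K$. Therefore $\int\phi_0\,d(\nu'-\nu)=0$, and this holds for every $\phi_0\in C_0^2(\{V_0>0\})$. Together with Step 4 it shows that $\nu'=\nu$.

Since $-\pi^2/6\le\sum_{n\ne0}n^{-2}e^{in\vartheta}\le\pi^2/3$, the limit of $\int\phi_0s_K\,d\nu$ as $K\to\infty$ lies in $[-\cS,2\cS]$. Now combine (\ref{taub}) with proposition~\ref{sharp}(ii).
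\end{proof}

\section{Local theory}

\subsection{Localization}\label{s-loc}

We now remove the averaging and the assumption $\sup_Q\|\nabla A\|_Q\le C$. From here on $H=H_{A,V}$ again.

\begin{proposition}\label{loc}
Let (\ref{model}) hold and let $\psi$ be a weight.
\begin{enumerate}
\item[(i)] For every $A$ we have $|\Tr^-(\psi H\psi)-\W_\psi|\le Ch^{-1}(1+\|\partial A\|^2)$.
\item[(ii)] Let $h\to0$ and $\|\partial A\|\to0$. Let $\psi$ be a fixed function of $x$, and let $V_0$ converge in $C^2$. Then all limit points of $h(\Tr^-(\psi H\psi)-\W^*_\psi)$ lie in $[-\cS_\psi,2\cS_\psi+\cL_\psi]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By proposition~\ref{trunc} we may replace $A$ by $A'$. Put $\Xi(\omega)=\Tr^-(\psi H_\omega\psi)$. We use $H_\omega\ge H_\omega^-$ for a lower bound and the trial state $\gamma_0=\theta(-H_\omega)$ for an upper bound:
\[
-R_1(\psi^2,0)\le\Xi(\omega)\le-R_1(\psi^2,0)+\Tr|\nabla_y\psi|^2\gamma_0 .
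\]
The last term has expectation $O(h^{-1})$. In case (ii) its expectation is at most $h^{-1}(\cL_\psi+o(1))$. This follows from proposition~\ref{smooth} applied to smooth majorants of $\theta(-t)$. Propositions~\ref{sharp} and~\ref{dyn} now give both claims for $\bE\,\Xi(\omega)$, whatever the constant $\varkappa$ is.

The function $\Xi$ is concave. So for $n\ge1$
\[
\bE\,\Xi(\omega)\le\Xi(0)\le\bE\,\Xi(\omega)+n^{-1}\bigl(\bE\,\Xi(\omega)-\bE\,\Xi((n+1)\omega)\bigr),
\]
and $\Xi((n+1)\omega)$ corresponds to $(n+1)\varkappa$ in place of $\varkappa$. Taking $n=1$ gives (i). Letting $n\to\infty$ after $h\to0$ gives (ii).
\end{proof}

\subsection{Estimates near the turning points}

We return to the variable $x$.

\begin{theorem}\label{fixed}
Let (\ref{V}) hold and let $h$ be small.
\begin{enumerate}
\item[(i)] For every $A\in H^1$
\[
|\Tr^-(\psi H\psi)-\W_\psi|+|\Tr(\psi H^-\psi)-\W_\psi|\le Ch^{-1}(1+\|\partial A\|^2).
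\]
\item[(ii)] If $\|\partial A\|\to0$ as $h\to0$, then all limit points of $h(\Tr^-(\psi H\psi)-\W_\psi^*)$ lie in $[-\cS_\psi,2\cS_\psi+\cL_\psi]$.
\item[(iii)] If in addition (\ref{NP}) holds, then $\Tr(\psi H^-\psi)=\W^*_\psi+o(h^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first treat $\Tr^-(\psi H\psi)$. Increasing $V$ in the set $\{V<-c_0/4\}$, we may assume (\ref{model}). This is allowed in the lower bound, and the upper bound will use only the set $\{V>0\}$.

Let $G(t)=\int_{-\infty}^t|s|^{-1/2}\theta(\delta-|s|)\,ds$ with small $\delta$. Then $G(V)$ has compact support, and an integration by parts gives
\begin{equation}\label{hardy}
\int_{|V|\le\delta}|\nabla V|^2|V|^{-1/2}dx=-\int G(V)\Delta V\,dx\le C\delta^{1/2}.
\end{equation}

\emph{The partition.} Let $\chi_0^2+\chi_1^2=1$, where the $\chi_i$ are smooth functions of $V/\delta$, with $\chi_0=0$ for $V\le\delta$ and $\chi_1=0$ for $V\ge2\delta$. Put $I_0=|\nabla\chi_0|^2+|\nabla\chi_1|^2$. By (\ref{hardy}), $\int I_0V_+^{3/2}\le C\delta^{1/2}$. We assume $h\le\delta^{3/2}$ and define
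\[
f=\bigl(|V|+h^{2/3}|\nabla V|^{2/3}+h\bigr)^{1/2},\qquad\ell=\frac{\epsilon f^2}{|\nabla V|+f}.
\]
On $B(x,4\ell(x))$ the gradient $\nabla V$ varies by $O(\epsilon f)$, and $V$ varies by $O(\epsilon f^2)$. Thus for a small fixed $\epsilon$ the functions $f$ and $\ell$ vary there by at most a factor $2$, and $V$ varies by at most $f^2/10$.

By the standard construction for slowly varying metrics \cite[\S1.4]{Ho}, there is a partition $\sum\psi_\alpha^2=1$ with $\supp\psi_\alpha\subset B(x_\alpha,\ell_\alpha)$ and $|\nabla^k\psi_\alpha|\le C\ell_\alpha^{-k}$ for $k\le2$. The balls $B_\alpha=B(x_\alpha,4\ell_\alpha)$ have bounded overlap. The functions $\zeta_\alpha=\psi\chi_1\psi_\alpha$ satisfy the same bounds with $C$ independent of $\delta$, since $f^2\asymp\delta$ on $\supp\nabla\chi_1$.

The IMS formula gives
\begin{equation}\label{ims}
\Tr^-(\psi H\psi)\ge\Tr^-\bigl(\psi\chi_0(H-h^2I_0)\chi_0\psi\bigr)+\sum_\alpha\Tr^-\bigl(\zeta_\alpha(H-Ch^2\ell_\alpha^{-2})\zeta_\alpha\bigr).
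\end{equation}
Gluing trial states gives, for any set of indices $\alpha$,
\begin{equation}\label{glue}
\Tr^-(\psi H\psi)\le\Tr^-(\psi\chi_0H\chi_0\psi)+\sum_\alpha\Tr^-(\zeta_\alpha H\zeta_\alpha).
\end{equation}

\emph{The small balls.} Rescale lengths by $\ell_\alpha$ and energies by $f_\alpha^2$. The potential becomes bounded in $C^2$, and the semiclassical parameter becomes $h_\alpha=h/f_\alpha\ell_\alpha\le2/\epsilon$. We subtract from $A$ its mean and cut it off in $B_\alpha$. Fix a small $h_0$. If $h_\alpha\le h_0$, then $|V|\ge f_\alpha^2/2$ on $B_\alpha$. There are three cases.
\begin{enumerate}
\item[(a)] $h_\alpha\le h_0$ and $V>0$ on $B_\alpha$. We extend the rescaled potential so that (\ref{model}) holds, and apply proposition~\ref{loc}(i). The $\alpha$-th terms of (\ref{ims}) and (\ref{glue}) differ from $\W_{\zeta_\alpha}$ by at most
\begin{equation}\label{err}
Ch^{-1}\Bigl(f_\alpha^3\ell_\alpha+f_\alpha\int_{B_\alpha}|\partial A|^2dx\Bigr).
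\end{equation}
\item[(b)] $h_\alpha>h_0$. By the argument for (\ref{cube}), the term in (\ref{ims}) is bounded in absolute value by (\ref{err}). So is $\W_{\zeta_\alpha}$.
\item[(c)] $h_\alpha\le h_0$ and $V<0$ on $B_\alpha$. The operator in (\ref{ims}) is non-negative, and $\W_{\zeta_\alpha}=0$.
\end{enumerate}
In (\ref{glue}) we keep only case (a). The balls of types (a) and (b) with $\zeta_\alpha\ne0$ lie in $\{|V|\le C\delta\}$. Hence by (\ref{hardy})
\[
\sum_\alpha f_\alpha^3\ell_\alpha\le C\int_{|V|\le C\delta}\bigl(|\nabla V|^2f^{-1}+f\bigr)dx\le C\delta^{1/2}.
\]
Both sums over $\alpha$ therefore equal $\W_{\psi\chi_1}+O\bigl(h^{-1}(\delta^{1/2}+\|\partial A\|^2)\bigr)$.

\emph{The main region.} In the first term of (\ref{ims}) we enlarge $I_0$ to a function $I\in C_0^\infty$ with $\int IV_+^{3/2}\le C\delta^{1/2}$. We apply proposition~\ref{loc} with the weight $\psi\chi_0$, to the potential $V+h^2I$ in (\ref{ims}) and to $V$ in (\ref{glue}). For a fixed $\delta$ this proves the first estimate in (i).

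For (ii), note that adding $h^2I$ changes the Weyl expression by $O(\delta^{1/2}h^{-1})+o(h^{-1})$. Also $\W^*_{\psi\chi_1}-\W_{\psi\chi_1}=O(\delta^{1/2}h^{-1})$, $\cS_{\psi\chi_0}\le\cS_\psi$ and $\cL_{\psi\chi_0}\le\cL_\psi+C\delta^{1/4}$. It remains to let $\delta\to0$ after $h\to0$.

\emph{The second localization.} We may assume $|\psi|\le1$. Let $\psi_t=(1+t\psi^2)^{1/2}$ with $|t|\le\frac12$, and let $\gamma=\theta(-H)$. Take $0\le\zeta\in C_0^\infty$ equal to $1$ on $\supp\nabla\psi$. Using $\gamma$ as a trial state for $\psi_tH\psi_t$, we get
\[
t\Tr(\psi H^-\psi)\ge\Tr^-(\psi_tH\psi_t)-\Tr^-H-Ct^2h^2\Tr\zeta\gamma .
\]
By (\ref{LLS}), $\Tr\zeta\gamma\le-\Tr^-(H-\zeta)\le Ch^{-3}(1+\|\partial A\|^2)$. The choices $t=\pm\frac12$ complete the proof of (i).

Under (\ref{NP}) we use the lower bound of (ii) for $\psi_t$. We use the upper bound of (ii) for the cutoff $1$, for which $\cL_1=0$. This gives
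\[
\liminf\,t\,h\bigl(\Tr(\psi H^-\psi)-\W^*_\psi\bigr)\ge-Ct^2 .
\]
Letting $t\to\pm0$ proves (iii).
\end{proof}

\section{The coupling constant}

\subsection{Case $\kappa=o(h^{-1})$}

\begin{theorem}\label{main}
Let (\ref{V}) hold, and let $h\to0$ and $\kappa h\to0$.
\begin{enumerate}
\item[(i)] Under the non-periodicity condition (\ref{NP}) the asymptotics (\ref{two}) hold. In particular
\[
\E^*=-\frac2{15\pi^2h^3}\int V_+^{5/2}dx-\frac1{24\pi^2h}\int V_+^{1/2}\Delta V\,dx+o(h^{-1}).
\]
Every $A$ with $\widetilde\E_\psi(A)\le\widetilde\E_\psi^*+o(h^{-1})$ satisfies $\|\partial A\|^2=o(\kappa h)$.
\item[(ii)] Without any assumption on the flow,
\[
-\cS_\psi\le\liminf h(\E^*_\psi-\W^*_\psi)\le\limsup h(\E^*_\psi-\W^*_\psi)\le2\cS_\psi+\cL_\psi .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from theorem~\ref{fixed} with $A=0$. Let $A$ minimize one of the two functionals up to $O(h^{-1})$. By theorem~\ref{fixed}(i),
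\begin{equation}\label{apriori}
(\kappa^{-1}h^{-2}-Ch^{-1})\|\partial A\|^2\le Ch^{-1}.
\end{equation}
So $\|\partial A\|^2\le C\kappa h\to0$, and theorem~\ref{fixed}(ii), (iii) apply to this $A$. They give the lower bounds, with the field energy to spare. Under (\ref{NP}), comparison with the upper bound shows that the field energy of a minimizer up to $o(h^{-1})$ is $o(h^{-1})$.
\end{proof}

\begin{remark}
If $\psi$ is constant on $\{V>0\}$, then $\cL_\psi=0$, and under (\ref{NP}) we have $\E^*_\psi=\W^*_\psi+o(h^{-1})$. For other $\psi$ our upper bound for $\E^*_\psi$ contains $\cL_\psi$. That bound comes from $A=0$ alone and does not involve $\kappa$. In \cite{I1} it is stated without such a term; we neither prove nor use that statement.
\end{remark}

\subsection{Case $\kappa\asymp h^{-1}$}

For $\kappa h$ below a small constant, theorem~\ref{fixed}(i) still gives the remainder $O(h^{-1})$, as (\ref{apriori}) shows. The second term, however, need not survive.

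\begin{theorem}\label{counter}
Let $\alpha=2-\sum_{k\ge1}2^{-5^k}$ and $V=1-\alpha^{-2}x_1^2-\alpha^2x_2^2-x_3^2$. This potential satisfies (\ref{V}) and (\ref{NP}). Nevertheless, for every $\varepsilon>0$ and $\kappa=\varepsilon h^{-1}$,
\[
\liminf_{h\to0}h(\E^*-\W_1^*)<0 .
\]
\end{theorem}

\begin{proof}
Since $\alpha$ is irrational, a trajectory on which all three modes are excited is not periodic. So (\ref{NP}) holds.

Let $p/q>\alpha$ be a partial sum of the series defining $\alpha$, in lowest terms. Then $p/q-\alpha\le2q^{-5}$. Put $\Omega=1/pq$, and define $B>0$ by
\[
4B^2=(p/q)^2+(q/p)^2-\alpha^2-\alpha^{-2}.
\]
Then $B^2\le Cq^{-1}\Omega^2$. We take $q$ so large that $B\le\Omega/2$.

Consider $A^0=B(-x_2,x_1,0)$. The Hamiltonian $(\xi-A^0)^2-V$ is quadratic. Its frequencies are $2a_1$, $2a_2$ and $2a_3=2$, where $a_1^2$ and $a_2^2$ are the roots of $(\alpha^{-2}-a^2)(\alpha^2-a^2)=4B^2a^2$. By the choice of $B$,
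\[
(a_1,a_2,a_3)=(q/p,\,p/q,\,1)=\Omega\,(q^2,p^2,pq).
\]
The eigenvalues of $H_{A^0,V}$ are $h\sum_ja_j(2n_j+1)\pm2hB-1$. We sum them by residues, as is usual for harmonic traps (cf.\ \cite{To}):
\[
-\Tr^-H_{A^0,V}=h\sum\operatorname{Res}\frac{e^{t/h}}{t^2}\cdot\frac{2\cosh2Bt}{\prod_j2\sinh a_jt}.
\]
The pole $t=0$ contributes
\[
\frac1{96h^3}-\frac{\alpha^{-2}+\alpha^2+1}{48h}+\frac{B^2}{6h}+O(h)=-\W_1^*+\frac{B^2}{6h}+O(h).
\]
The other poles of order at most two contribute $O(1)$ in total. The triple poles are $t=i\pi n/\Omega$ with $n\ne0$. Let $h$ run through the sequence for which $1/h\Omega$ is an even integer. As $q^2+p^2+pq$ is odd, the triple poles contribute
\[
\frac{\Omega^2}{8\pi^2h}\sum_{n\ne0}\frac{(-1)^{n+1}\cos(2\pi nB/\Omega)}{n^2}+O(1)=\frac{\Omega^2}{48h}-\frac{B^2}{4h}+O(1).
\]
Consequently
\begin{equation}\label{osc}
\Tr^-H_{A^0,V}=\W^*_1-\frac{\Omega^2-4B^2}{48h}+O(1).
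\end{equation}

Now let $A=\zeta A^0$, where $\zeta\in C_0^\infty$ equals $1$ on $\{V\ge-2\}$. Then $\|\partial A\|^2\le CB^2$ with $C$ independent of $q$. By Agmon's estimate, the eigenfunctions of $H_{A^0,V}$ with negative eigenvalues are $O(h^\infty)$ in $L^2(\{V\le-1\})$. Cutting them off in $\{-2\le V\le-1\}$, we obtain a trial state which gives $\Tr^-H_{A,V}\le\Tr^-H_{A^0,V}+O(h^\infty)$. Therefore
\[
\liminf_{h\to0}h(\E^*-\W^*_1)\le-\frac{\Omega^2}{48}+C(1+\varepsilon^{-1})B^2\le-\Omega^2\Bigl(\frac1{48}-\frac{C(1+\varepsilon^{-1})}q\Bigr).
\]
This is negative when $q$ is large.
\end{proof}

\begin{remark}
(i) Formula (\ref{osc}) also holds for $\alpha=p=q=1$ and $B=0$. For this isotropic oscillator $T=\pi$ and $\nu(\Sigma)=\frac18$, so $\cS_1=\frac1{48}$. Hence the lower bound in theorem~\ref{main}(ii) is attained along $h=1/2k$, $k\in\mathbb N$.

(ii) We do not determine the coefficient of $h^{-1}$ at a fixed $\varepsilon=\kappa h$, nor the largest $\varepsilon$ for which the remainder is $O(h^{-1})$. Under (\ref{NP}), theorem~\ref{main} shows that the defect $\limsup_{h\to0}h|\E^*-\W_1^*|$ tends to $0$ with $\varepsilon$. Theorem~\ref{counter} shows that it can be positive for every $\varepsilon>0$.
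\end{remark}

\end{document}
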